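\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Hirota--Satsuma system is well-posed in $H^{-1}$}
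\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 37K10, 34L40}
\keywords{Hirota--Satsuma system, well-posedness, complex potential, hermitisation, perturbation determinant, commuting flows}

\begin{abstract}
We prove that the integrable Hirota--Satsuma system of coupled KdV equations is well-posed in $H^{-1}$, on the line and on the circle. The exponent $-1$ is optimal. For negative coupling the result is local in time. For positive coupling it is global, with bounds uniform in time. In the latter case the Lax operator is the hermitisation of a Schr\"odinger operator with a complex potential. Its perturbation determinant is conserved but indefinite. We obtain a coercive conservation law by combining it with a second determinant, taken on the real axis in a weighted space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Foreword}
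Pushnitski and \v{S}tampach \cite{PS} study a Schr\"odinger operator with a complex potential through its hermitisation, a self-adjoint $2\times2$ system with an indefinite leading coefficient. Their goal is an inverse spectral theorem. We use the same operator for a problem in nonlinear PDE: to find the optimal Sobolev regularity for the Cauchy problem of the Hirota--Satsuma system. The connection is that this system moves a complex potential in a way that is isospectral for the hermitisation.

\subsection{Warm-up: the KdV equation}
Throughout, $\calX$ is either $\bbR$ or $\bbT=\bbR/\mathbb Z$, $H^s=H^s(\calX)$ and $H^\infty=\bigcap_sH^s$. The KdV equation for a real function $u$ is globally well-posed in $H^{-1}$. This is due to Kappeler and Topalov \cite{KT} on the circle and to Killip and Vi\c{s}an \cite{KV} on the line. Molinet \cite{Mo1,Mo2} showed that the solution map has no continuous extension to $H^s$ for $s<-1$.

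The proof in \cite{KV} starts from the perturbation determinant of $-\partial^2+u+\kappa^2$. For large $\kappa$, its regularised logarithm is comparable to
\[
-\frac1\kappa\int\frac{\abs{\widehat u(\xi)}^2}{\xi^2+4\kappa^2}\,\dd\xi .
\]
Its conservation therefore controls the $H^{-1}$ norm and prevents transfer to high frequencies. The determinant also generates flows that commute with KdV and approximate it.

\subsection{The Hirota--Satsuma system}
Hirota and Satsuma \cite{HS} introduced the system
\[
u_t=a(u'''+6uu')+2bvv',\qquad v_t=-v'''-3uv'
\]
for real functions $u,v$ as a model of two interacting long waves. Primes denote derivatives in $x$. We consider the integrable case $a=\frac12$, with $b\neq0$. Put
\[
\omega=\ii\quad\text{if }b>0,\qquad\omega=1\quad\text{if }b<0.
\]
Replacing $(u,v)(t)$ by $(-u,\sqrt{\abs b/3}\,v)(-t)$ brings the system to the form
\begin{equation}
u_t=-\tfrac12u'''+3uu'-6\omega^2vv',\qquad v_t=v'''-3uv'.
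\label{HS}
\end{equation}
We combine the unknowns into diagonal matrices:
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=u-\omega v\sigma,\qquad w=w(V)=u+2\omega v\sigma .
\]
Then \eqref{HS} reads
\begin{equation}
V_t=Y(V):=J_Vw,\qquad J_V=-\tfrac12\partial^3+2V\partial+V'.
\label{HS2}
\end{equation}

\subsection{The operator $\bH$}
Let
\[
L(\lambda)=-\partial^2+V-\lambda\epsilon,\qquad\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
If $b>0$, then $V=\diag(\overline q,q)$ with $q=u+\ii v$, and
\[
\epsilon L(\lambda)=\bH-\lambda,\qquad
\bH=\begin{pmatrix}0&H\\H^*&0\end{pmatrix},\qquad H=-\partial^2+q .
\]
This is the hermitisation used in \cite{PS}. The case $b<0$ is another real form of the same operator.

For $V=0$ and imaginary $\lambda$, the two decaying solutions of $L(\lambda)F=0$ decay at the same rate. On this ray, which is also singled out in \cite{PS}, we use the ordinary perturbation determinant. In contrast with KdV, its quadratic part changes sign, so by itself it controls no norm. For real $\lambda$, one mode decays and the other oscillates, and a second determinant can be defined in an exponentially weighted space. It is indefinite too. However, for $b>0$ a combination of the two at equal values of $\abs\lambda$ is positive; see \eqref{positive}.

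\subsection{Main results}
\begin{theorem}\label{thm1}
Let $b\neq0$. For every $M>0$ there is $T>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $V_0\in H^\infty$ with $\norm{V_0}_{H^{-1}}<M$, the system \eqref{HS2} has a unique solution $S_tV_0$ in $C([-T,T];H^\infty)$ with initial value $V_0$.
\item The map $(t,V_0)\mapsto S_tV_0$ extends uniquely to a continuous map
\[
[-T,T]\times\{V_0\in H^{-1}:\norm{V_0}_{H^{-1}}<M\}\to H^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $b>0$. Then Theorem~\ref{thm1} holds for every $T$. For each $s\in[-1,0)$, the maps $S_t$ form a jointly continuous group on $H^s$ with bounded orbits. Moreover,
\[
\sup_{t\in\bbR}\norm{S_tV_0}_{H^{-1}}\leq C(1+\norm{V_0}_{H^{-1}})^2\norm{V_0}_{H^{-1}}.
\]
\end{theorem}

For $v=0$ the system is KdV. By \cite{Mo1,Mo2}, neither theorem remains true with $H^s$, $s<-1$, in place of $H^{-1}$.

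\subsection{Organisation of the paper}
Section~\ref{sec.lit} reviews earlier work. The Green's function and the determinants are constructed in Section~\ref{sec.green}. Section~\ref{sec.comm} contains the algebraic identities and Section~\ref{sec.apriori} the a priori estimates. The theorems are proved in Sections~\ref{sec.I} and~\ref{sec.II}. Section~\ref{sec.end} lists some questions that remain open.

\section{Related literature}\label{sec.lit}

\subsection{The Cauchy problem}
Well-posedness for the Hirota--Satsuma system has been studied for various values of $a$ in \cite{Feng,AC,PSi}. The strongest results known to us are those of Yang and Zhang \cite{YZ1,YZ2}. For $a=\frac12$ they give local well-posedness for $s>-\frac34$ on the line; on the circle their range does not go below $-\frac12$. For $b>0$ the conserved quantity $\int(u^2+\frac23bv^2)$ makes the solutions global when $s\geq0$.

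These results rest on contraction arguments. Such arguments cannot reach $H^{-1}$: already for KdV, the solution map is not uniformly continuous on bounded sets below $-\frac34$ on the line and below $-\frac12$ on the circle \cite{CCT}. To our knowledge, the problem in the remaining range was open. Our proofs do not use these earlier results.

\subsection{Hermitisation and the Lax operator}
The Lax representation of \eqref{HS}, with a product of two Schr\"odinger operators, is due to Dodd and Fordy \cite{DF} and Wilson \cite{W}. For $b>0$ that product is $H^*H$. From \cite{PS} we take the description by the second order system $\bH$, its two symmetries, and the role of the imaginary axis; see also \cite{PS2}. We do not need the inverse theorem of \cite{PS}. The presence of several determinants is familiar from the scattering theory of higher order operators \cite{BDT}.

\subsection{Commuting flows}
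The strategy of Sections~\ref{sec.I} and~\ref{sec.II}, including the use of the reciprocal of the diagonal Green's function, is that of Killip and Vi\c{s}an \cite{KV}. Conservation laws at low regularity were derived from determinants in \cite{KVZ,KoT}. The new ingredients here are the estimates of Section~\ref{sec.apriori}, which overcome the indefiniteness, and the implementation of the method for a matrix operator.

\section{Preliminaries: the Green's function}\label{sec.green}

\subsection{Notation}
The functions $V$ and $w$ take values in the commutative real algebra $\calA=\{x+\omega y\sigma:x,y\in\bbR\}$, which we norm by $(x^2+y^2)^{1/2}$. For $\calA$-valued functions we put
\[
\jap{f_1,f_2}=\int_\calX\tr(f_1f_2)\,\dd x\in\bbR .
\]
The operator $J_V$ is skew with respect to this form. We write $\{f_1,f_2\}=f_1f_2'-f_1'f_2$, and $Df[X]$ for the derivative of a map $f$ at $V$ in the direction $X$.

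The Fourier transform is unitary; on $\bbT$, integrals in $\xi$ are sums over $2\pi\mathbb Z$. For $\kappa\geq1$ let
\[
\norm f_\kappa^2=\int\frac{\abs{\widehat f}^2}{\xi^2+\kappa^2}\,\dd\xi,\qquad
\norm f_{1,\kappa}^2=\int(\xi^2+\kappa^2)\abs{\widehat f}^2\dd\xi,
\]
\[
\calB_\kappa=\{V\in H^{-1}:\norm V_\kappa<\delta\sqrt\kappa\}.
\]
Here $\delta$ is a small absolute constant. The balls $\calB_\kappa$ increase with $\kappa$. Constants in $\lesssim$ are absolute unless a subscript indicates otherwise.

All operators act on $L^2(\bbR;\mathbb C^2)$. If $\calX=\bbT$, their coefficients are periodic, and $\Tr$ denotes the trace per unit length, that is, the average of the traces over the Bloch fibres. The corresponding Hilbert--Schmidt norm is $\norm\cdot_2$. With $\Lambda=(-\partial^2+\kappa^2)^{1/2}$ we have
\begin{equation}
\begin{gathered}
\norm{\Lambda^{-1}f\Lambda^{-1}}+\norm{\Lambda^{-1}f\Lambda^{-1}}_2\lesssim\kappa^{-1/2}\norm f_\kappa,\\
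\norm{\Lambda^{-1}f}_2\lesssim\kappa^{-1/2}\norm f_{L^2},\qquad
\norm{\Lambda^{-1}f\Lambda^{-1}}\leq\kappa^{-2}\norm f_{L^\infty}.
\end{gathered}
\label{HSbounds}
\end{equation}
The first bound follows from
\[
\int_\bbR\frac{\dd\zeta}{(\zeta^2+\kappa^2)((\zeta+\xi)^2+\kappa^2)}\lesssim\frac1{\kappa(\xi^2+\kappa^2)}
\]
and, on $\bbT$, from the same inequality for sums over cosets of $2\pi\mathbb Z$. The second is similar and the third is immediate.

\subsection{The diagonal of the Green's function}
We call $\lambda$ \emph{admissible} if $\lambda=\ii\kappa^2$ or $\lambda=-\kappa^2$ with $\kappa\geq1$. In both cases $\abs{(\zeta+\ii\kappa/2)^2\pm\lambda}\gtrsim\zeta^2+\kappa^2$ for real $\zeta$. Hence
\[
R_0=\bigl(-(\partial-\kappa/2)^2-\lambda\epsilon\bigr)^{-1}
\]
satisfies $\norm{\Lambda R_0\Lambda}\lesssim1$. By \eqref{HSbounds}, for $V\in\calB_\kappa$ the series
\begin{equation}
R=\sum_{\ell\geq0}(-1)^\ell R_0(VR_0)^\ell
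\label{series}
\end{equation}
converges and inverts $\ee^{\kappa x/2}L(\lambda)\ee^{-\kappa x/2}$. Put $G(x,y)=\ee^{-\kappa(x-y)/2}R(x,y)$.

For $V=0$ we have $G=\frac12r_+(1+\epsilon)+\frac12r_-(1-\epsilon)$, where
\begin{equation}
\begin{aligned}
&r_\pm=\frac{\ee^{-\kappa_\pm\abs{x-y}}}{2\kappa_\pm},\quad\kappa_\pm=\ee^{\mp\ii\pi/4}\kappa,&&\text{if }\lambda=\ii\kappa^2,\\
&r_+=\frac{\ee^{-\kappa\abs{x-y}}}{2\kappa},\quad r_-=-\frac{\sin\kappa(y-x)}{\kappa}\,1_{x<y},&&\text{if }\lambda=-\kappa^2.
\end{aligned}
\label{free}
\end{equation}

Let $V\in H^\infty\cap\calB_\kappa$ and $U=V-\lambda\epsilon$; note that $U^T=U$. The kernel $G$ is continuous, and off the diagonal it satisfies
\begin{equation}
\partial_x^2G=U(x)G,\qquad\partial_y^2G=GU(y).
\label{ode}
\end{equation}
So does $\frac12(G(x,y)+G(y,x)^T)$. Extend the latter kernel from $x>y$ and from $x<y$ to two solutions of \eqref{ode} on $\bbR^2$, and let $K$ be their average. Then $K$ is smooth and $K(x,y)=K(y,x)^T$. We define a diagonal matrix $g$ and scalars $n,h$ by
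\begin{equation}
\bg=K(x,x)=g+n\epsilon,\qquad
(\partial_xK)(x,x)=\tfrac12(\bg'+h\Omega),\qquad\Omega=\sigma\epsilon .
\label{gnh}
\end{equation}
A superscript will indicate $\lambda$ when necessary.

The function $g$ is $\calA$-valued. Indeed, $\sigma L(\lambda)\sigma=L(-\lambda)$ shows that $g$ is even in $\lambda$, and $\overline\lambda=\pm\lambda$. It remains to use $\epsilon\overline{L(\lambda)}\epsilon=L(\overline\lambda)$ if $b>0$, and $\overline{L(\lambda)}=L(\overline\lambda)$ if $b<0$.

Let $g_\ell,n_\ell,h_\ell$ be the contributions of the $\ell$-th term of \eqref{series}, and put $\gamma=g-g_0$. By \eqref{free}, $h_0=0$ and
\begin{equation}
g_0=-\ii n_0=\frac1{2\sqrt2\kappa}\quad\text{if }\lambda=\ii\kappa^2,\qquad
g_0=n_0=\frac1{4\kappa}\quad\text{if }\lambda=-\kappa^2.
\label{g0}
\end{equation}

\begin{lemma}\label{lem.series}
We have
\begin{align}
\norm{g_\ell}_{1,\kappa}+\norm{n_\ell}_{1,\kappa}+\norm{h_\ell}_{L^2}&\leq\kappa^{-1/2}(C\kappa^{-1/2}\norm V_\kappa)^\ell,&&\ell\geq1,\label{est1}\\
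\norm{g_\ell}_{H^{-1}}&\leq\kappa^{-2}(C\kappa^{-1/2}\norm V_\kappa)^\ell,&&\ell\geq2,\label{est2}
\end{align}
and the same bounds hold for the corresponding $\ell$-linear maps. In particular, $(\gamma,n-n_0,h)$ extends to a smooth Lipschitz map $\calB_\kappa\to H^1\times H^1\times L^2$ that commutes with translations.
\end{lemma}
\begin{proof}
Test the diagonal of the $\ell$-th kernel against a matrix function $f$. Up to sign, this gives $\Tr(fR_0(VR_0)^\ell)$. We write it as the trace of a product of $\Lambda^{-1}f\Lambda^{-1}$, of $\ell$ factors $\Lambda^{-1}V\Lambda^{-1}$, and of $\ell+1$ factors $\Lambda R_0\Lambda$. For $g_\ell$ and $n_\ell$, estimate the first factor and one factor containing $V$ in $\norm\cdot_2$, and use duality. For $h_\ell$, the function $f$ is replaced by $f(\partial-\kappa/2)$ or $(\partial-\kappa/2)f$, and we use the second bound in \eqref{HSbounds}. For \eqref{est2}, estimate two factors containing $V$ in $\norm\cdot_2$, and use the third bound together with $H^1\subset L^\infty$.
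\end{proof}

We shall use the following fact without further mention. A smooth map $F$ from a translation invariant open subset of $H^{-1}$ to $H^s$ that commutes with translations is also smooth from $H^{m-1}$ to $H^{m+s}$, for each $m\in\mathbb N$. To see this, differentiate $F(V(\cdot+y))=F(V)(\cdot+y)$ in $y$.

\subsection{The determinants}
For $V\in\calB_\kappa$ define the regularised logarithm of the perturbation determinant,
\[
\alpha^\lambda(V)=\sum_{\ell\geq2}\frac{(-1)^{\ell-1}}{\ell}\Tr(VR_0)^\ell .
\]
By cyclicity of the trace, $D\alpha^\lambda[X]=\jap{\gamma^\lambda,X}$. Thus $\alpha^\lambda$ is real and $D\gamma^\lambda$ is symmetric with respect to $\jap{\cdot,\cdot}$. The linear map $w$ is symmetric too. If $\alpha_2^\lambda$ denotes the quadratic term, then
\begin{equation}
\abs{\alpha^\lambda}\lesssim\kappa^{-1}\norm V_\kappa^2,\qquad
\abs{\alpha^\lambda-\alpha^\lambda_2}\lesssim\kappa^{-3/2}\norm V_\kappa^3 .
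\label{cubic}
\end{equation}

Since $\sigma$ anticommutes with $\epsilon$, the term $\ell=1$ of \eqref{series} gives
\[
g_1(x)=-\frac12\sum_\pm\int_\bbR\bigl(r_\pm(x,y)r_\pm(y,x)u(y)-r_\pm(x,y)r_\mp(y,x)\,\omega v(y)\sigma\bigr)\dd y .
\]
Taking Fourier transforms, we find
\begin{equation}
\widehat{g_1}=-m_1\widehat u-m_2\,\omega\widehat v\sigma,\qquad
\alpha_2^\lambda=-\int\bigl(m_1\abs{\widehat u}^2-\omega^2m_2\abs{\widehat v}^2\bigr)\dd\xi,
\label{linear}
\end{equation}
where
\begin{align}
m_1&=\frac{\xi^2-4\kappa^2}{\sqrt2\kappa(\xi^4+16\kappa^4)},&m_2&=-\frac1{\sqrt2\kappa(\xi^2+2\kappa^2)},&&\text{if }\lambda=\ii\kappa^2,\label{mi}\\
m_1&=\frac1{2\kappa(\xi^2+4\kappa^2)},&m_2&=\frac{2\kappa^2-\xi^2}{2\kappa(\xi^4+4\kappa^4)},&&\text{if }\lambda=-\kappa^2.\label{mr}
\end{align}

\section{Commuting vector fields}\label{sec.comm}

In this section $V\in H^\infty$, and $V$ lies in the balls on which the Green's functions under consideration are defined.

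\subsection{Identities for the Green's function}
Let $U=V-\mu\epsilon$. Consider a symmetric matrix function $\Gamma=A+N\epsilon$, with $A$ diagonal, and a scalar function $\eta$. We will use the constraint
\begin{equation}
\eta'\Omega=U\Gamma-\Gamma U,\qquad\text{that is,}\qquad\eta'=\mu\tr(\sigma A)-2\omega vN,
\label{constraint}
\end{equation}
and the expression
\begin{align}
\calJ_\mu(\Gamma,\eta)&=-\tfrac12\Gamma'''+\tfrac12(U'\Gamma+\Gamma U')+U\Gamma'+\Gamma'U+\tfrac12\eta(\Omega U-U\Omega)\notag\\
&=J_VA-\mu(2N'+\eta\sigma)+\bigl(J_uN-\mu\tr A'+\omega v\eta\bigr)\epsilon .
\label{calJ}
\end{align}
Here $J_u=-\frac12\partial^3+2u\partial+u'$.

\begin{lemma}
For admissible $\lambda$,
\begin{equation}
J_Vg=\lambda(2n'+h\sigma),\qquad J_un=\lambda\tr g'-\omega vh,\qquad h'=\lambda\tr(\sigma g)-2\omega vn .
\label{green}
\end{equation}
\end{lemma}
\begin{proof}
Take $\mu=\lambda$, and let $p=\partial_xK$ and $z=\partial_x\partial_yK$ on the diagonal. Then $z^T=z$, and \eqref{ode} gives $p'=U\bg+z$ and $z'=Up^T+pU$. By \eqref{gnh}, the antisymmetric part of the first equation is \eqref{constraint} for $(\bg,h)$. Its symmetric part is $\bg''=U\bg+\bg U+2z$. Differentiating this and substituting for $z'$, we get $\calJ_\lambda(\bg,h)=0$. In components these are the identities \eqref{green}.
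\end{proof}

\begin{lemma}\label{lem.var}
Let $\mu$ be admissible, and let $\Gamma,\eta$ be bounded with all their derivatives. Suppose that \eqref{constraint} holds and that $X=\calJ_\mu(\Gamma,\eta)$ is a diagonal matrix with entries in $H^\infty$. Then
\[
Dg^\mu[X]=\{A,g^\mu\}+\{N,n^\mu\}+(\eta n^\mu-Nh^\mu)\sigma .
\]
\end{lemma}
For $X$ that is not $\calA$-valued, the derivative is extended by complex linearity.
\begin{proof}
Put $\Theta=\frac12(\Gamma'-\eta\Omega)$, $B=\Gamma\partial-\Theta$ and $\wt B=\Gamma\partial+\Gamma'+\Theta^T$. In $\wt BL(\mu)-L(\mu)B$ the terms of orders three and two cancel. The coefficient of $\partial$ is $\eta'\Omega-U\Gamma+\Gamma U=0$. The term of order zero is
\[
\Gamma U'+(\Gamma'+\Theta^T)U+U\Theta-\Theta'',
\]
which equals $\calJ_\mu(\Gamma,\eta)$ by the derivative of \eqref{constraint}. So $\wt BL(\mu)-L(\mu)B=X$.

Conjugate this identity by $\ee^{\kappa x/2}$, where $\kappa^2=\abs\mu$, and multiply by $R$ on both sides. Since $DR[X]=-RXR$, we obtain, for $x\neq y$,
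\[
DG[X](x,y)=\Gamma(x)\partial_xG-\Theta(x)G+\partial_yG\,\Gamma(y)-G\,\Theta(y)^T .
\]
The left side is continuous. Averaging the two limits at $x=y$ shows that $Dg^\mu[X]$ is the diagonal part of
\[
2(\Gamma\partial_xK-\Theta K)(x,x)=\Gamma\bg'-\Gamma'\bg+h\Gamma\Omega+\eta\Omega\bg .
\]
This is the stated formula.
\end{proof}

We apply the lemma twice. For $(A,N,\eta)=(w,2\mu,0)$, the constraint holds and $\calJ_\mu=J_Vw$. Thus
\begin{equation}
Dg^\mu[Y]=\{w,g^\mu\}+2\mu\bigl((n^\mu)'-h^\mu\sigma\bigr).
\label{varY}
\end{equation}
For $(A,N,\eta)=(\lambda g^\lambda,\mu n^\lambda,\mu h^\lambda)$, the identities \eqref{green} show that the constraint holds and $\calJ_\mu=(\lambda-\mu^2/\lambda)J_Vg^\lambda$. Distinct admissible numbers have distinct squares, so for $\lambda\neq\mu$
\begin{equation}
Dg^\mu[J_Vg^\lambda]=\frac{\lambda^2\{g^\lambda,g^\mu\}+\lambda\mu\bigl(\{n^\lambda,n^\mu\}+(h^\lambda n^\mu-n^\lambda h^\mu)\sigma\bigr)}{\lambda^2-\mu^2}.
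\label{varl}
\end{equation}

\subsection{Conservation and commutation}
\begin{proposition}\label{prp.comm}
Let each of $f_1,f_2$ be either $w$ or one of the maps $\gamma^\lambda$. Then $\jap{f_1,J_Vf_2}=0$, and the vector fields $J_Vf_1$ and $J_Vf_2$ commute. In particular, both fields conserve each $\alpha^\mu$ on its domain.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}
Df_2[J_Vf_1]-Df_1[J_Vf_2]=\{f_1,f_2\}.
\label{key}
\end{equation}
This is trivial if $f_1=f_2$. Subtracting from \eqref{varl} the same formula with $\lambda$ and $\mu$ interchanged gives \eqref{key} for the pair $g^\lambda,g^\mu$. Since $J_V\gamma=J_Vg-g_0V'$ and $Dg[V']=g'$, the identity passes to $\gamma^\lambda,\gamma^\mu$. Next, \eqref{green} gives
\[
w(J_V\gamma^\mu)=2\mu\bigl((n^\mu)'-h^\mu\sigma\bigr)-g_0^\mu w'.
\]
Subtracting this from \eqref{varY} gives \eqref{key} for the pair $w,\gamma^\mu$.

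The derivative of $J_V$ in the direction $X$ is $2X\partial+X'$. As $Df_j$ is symmetric and $J_V$ is skew,
\[
D\jap{f_1,J_Vf_2}[X]=\jap{X,\ Df_1[J_Vf_2]-Df_2[J_Vf_1]+\{f_1,f_2\}}=0 .
\]
Integrating along the segment from $0$ to $V$ proves the first claim.

Put $X_j=J_Vf_j$. By \eqref{key},
\[
DX_2[X_1]-DX_1[X_2]=J_V\{f_1,f_2\}+2X_1f_2'+X_1'f_2-2X_2f_1'-X_2'f_1 .
\]
On expanding $J_V$, the right side vanishes for arbitrary diagonal functions $f_1,f_2$; this is the Jacobi identity of the Virasoro algebra.
\end{proof}

\section{A priori estimates}\label{sec.apriori}

Fix $\kappa_0\geq1$ and write $\calB=\calB_{\kappa_0}$. We call $V,\wt V\in\calB$ \emph{isospectral} if $\alpha^\lambda(V)=\alpha^\lambda(\wt V)$ for all admissible $\lambda$ with $\abs\lambda\geq\kappa_0^2$. For $\kappa\geq\kappa_0$ put
\[
e_\kappa(V)=\norm V_{\sqrt{\kappa\kappa_0}}+\delta\sqrt{\kappa_0}\,(\kappa_0/\kappa)^{1/16}.
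\]
As $\kappa\to\infty$, this decreases to zero, uniformly on compact subsets of $H^{-1}$.

\subsection{Positive coupling}
\begin{proposition}\label{prp.plus}
If $b>0$ and $V,\wt V\in\calB$ are isospectral, then $\norm{\wt V}_\kappa\lesssim\norm V_\kappa$ for all $\kappa\geq\kappa_0$.
\end{proposition}
\begin{proof}
Let $\beta_k=\sqrt2k\,\alpha^{\ii k^2}-2k\,\alpha^{-k^2}$. By \eqref{linear}--\eqref{mr} with $\omega^2=-1$, its quadratic part is
\begin{equation}
\int\left(\frac{32k^4\abs{\widehat u}^2}{(\xi^2+4k^2)(\xi^4+16k^4)}+\frac{8k^4\abs{\widehat v}^2}{(\xi^2+2k^2)(\xi^4+4k^4)}\right)\dd\xi .
\label{positive}
\end{equation}
Both weights are comparable to $k^4(\xi^2+k^2)^{-3}$, and
\[
\int_\kappa^\infty\frac{k^4}{(\xi^2+k^2)^3}\frac{\dd k}k=\frac{\xi^2+2\kappa^2}{4(\xi^2+\kappa^2)^2}.
\]
So the quadratic part of $\int_\kappa^\infty\beta_k\,\dd k/k$ is comparable to $\norm V_\kappa^2$. By \eqref{cubic}, the remainder is at most a constant times
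\[
\int_\kappa^\infty k^{-3/2}\norm V_k^3\,\dd k\lesssim\kappa^{-1/2}\norm V_\kappa^3\leq\delta\norm V_\kappa^2 .
\]
For small $\delta$, the integral of $\beta_k$ is therefore comparable to $\norm V_\kappa^2$ throughout $\calB$. It takes the same value at $V$ and $\wt V$.
\end{proof}

\subsection{Arbitrary coupling}
For $b<0$ the determinants are indefinite at low frequencies, but they still control the high ones.

\begin{proposition}\label{prp.tail}
If $V,\wt V\in\calB$ are isospectral, then $\norm{\wt V}_\kappa\lesssim e_\kappa(V)$ for all $\kappa\geq\kappa_0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prp.plus} we may assume $b<0$. Put
\[
F=-\int_{\kappa_0}^\kappa2k\,\alpha^{-k^2}\Bigl(\frac k\kappa\Bigr)^{1/4}\frac{\dd k}k,\qquad\tau=\Bigl(\frac{\kappa_0}\kappa\Bigr)^{1/4}.
\]
In the quadratic part of $-2k\alpha^{-k^2}$, the weights of $\abs{\widehat u}^2$ and $\abs{\widehat v}^2$ are
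\[
s_1(\xi,k)=\frac1{\xi^2+4k^2},\qquad s_2(\xi,k)=\frac{\xi^2-2k^2}{\xi^4+4k^4}.
\]
We claim that, for $j=1,2$ and some $c>0$,
\begin{equation}
\int_{\kappa_0}^\kappa s_j(\xi,k)\Bigl(\frac k\kappa\Bigr)^{1/4}\frac{\dd k}k\geq\frac c{\xi^2+\kappa^2}-\frac{C\tau}{\xi^2+\kappa_0^2}.
\label{weights}
\end{equation}
If $\abs\xi<\kappa_0$, this follows from $\abs{s_j}\lesssim k^{-2}$ and $\kappa^{-2}\leq\tau\kappa_0^{-2}$. If $\abs\xi\geq\kappa_0$, extending the integral to $(0,\kappa)$ changes it by $O(\tau\xi^{-2})$. For $j=1$ the extended integral is clearly $\gtrsim(\xi^2+\kappa^2)^{-1}$. For $j=2$ it equals
\[
\xi^{-2}y^{-1/4}\int_0^y\frac{1-t^2}{1+t^4}\,t^{-3/4}\dd t,\qquad y=\frac{\sqrt2\kappa}{\abs\xi}.
\]
The integrand changes sign only at $t=1$. The substitution $t\mapsto1/t$ on $(1,\infty)$ shows that its integral over $(0,\infty)$ is
\[
\int_0^1\frac{1-t^2}{1+t^4}\,(t^{-3/4}-t^{3/4})\,\dd t>0 .
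\]
Hence its integral over $(0,y)$ is $\gtrsim\min(1,y)^{1/4}$, and \eqref{weights} follows.

By \eqref{cubic}, the terms of $F$ of degree at least three are $O(\tau\delta^3\kappa_0)$ on $\calB$. Since $F(\wt V)=F(V)$, we obtain
\[
\norm{\wt V}_\kappa^2\lesssim\abs{F(V)}+\tau\delta^2\kappa_0\lesssim\int_{\kappa_0}^\kappa\norm V_k^2\Bigl(\frac k\kappa\Bigr)^{1/4}\frac{\dd k}k+\tau\delta^2\kappa_0 .
\]
Splitting the last integral at $\sqrt{\kappa\kappa_0}$ completes the proof.
\end{proof}

\subsection{Higher regularity}
\begin{proposition}\label{prp.high}
Let $V\in H^\infty\cap\calB$. The set of all $\wt V\in H^\infty\cap\calB$ isospectral to $V$ is bounded in every $H^m$.
\end{proposition}
\begin{proof}
The term of degree $\ell$ in $\alpha^{-\kappa^2}$ is a finite linear combination of expressions
\[
\kappa^{1-2\ell}\int_{\xi_1+\dots+\xi_\ell=0}P(\xi/\kappa)\prod_{j=1}^\ell\widehat{f_j}(\xi_j),\qquad
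P(\xi)=\int_\bbR\prod_{j=1}^\ell p_j(\zeta+\xi_1+\dots+\xi_j)\,\dd\zeta .
\]
Here $f_j\in\{u,v\}$, and the $p_j$ are entries of the symbol of $R_0$ at $\kappa=1$. All derivatives of $P$ are bounded, so we may expand $P$ by Taylor's formula. The terms of degree at least $\ell$ sum to $O(\kappa^{-3\ell/2})$, because $\norm V_\kappa\leq\kappa^{-1}\norm V_{L^2}$. Thus $\alpha^{-\kappa^2}(V)$ has a complete asymptotic expansion in powers of $1/\kappa$.

Let $I_m$ be the coefficient of $\kappa^{-2m-3}$ in $-2\alpha^{-\kappa^2}$. It takes equal values at isospectral points of $H^\infty$. Its part of degree $\ell$, where $2\leq\ell\leq m+2$, is the integral of a differential polynomial with $2m+4-2\ell$ derivatives in each monomial. For $m=2j$, \eqref{mr} shows that the quadratic part is
\[
4^{-m-1}\norm{u^{(m)}}_{L^2}^2+2\omega^2(-1)^{j+1}4^{-j-1}\norm{v^{(m)}}_{L^2}^2 .
\]
It is positive if $j$ is even and $b>0$, or if $j$ is odd and $b<0$. Take such an $m\geq2$.

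In a monomial of degree $\ell\geq3$, integrate by parts until each factor carries at most $m-1$ derivatives. H\"older's inequality, the embedding $H^{1/2-1/\ell}\subset L^\ell$ and interpolation bound its integral by
\[
C_m\norm{\wt V}_{H^m}^\theta\norm{\wt V}_{H^{-1}}^{\ell-\theta},\qquad\theta=\frac{2m+3-\ell/2}{m+1}<2 .
\]
Since $\calB$ is bounded in $H^{-1}$, the equality $I_m(\wt V)=I_m(V)$ bounds $\norm{\wt V}_{H^m}$. The exponent $m$ can be arbitrarily large.
\end{proof}

\section{Well-posedness I: the approximating flows}\label{sec.I}

\subsection{Definition of the flows}
For $\kappa\geq2\kappa_0$, $\lambda=\ii\kappa^2$ and $V\in\calB$, put
\[
w_\kappa=4\sqrt2\kappa^3\gamma^\lambda,\qquad X_\kappa(V)=J_Vw_\kappa .
\]
By \eqref{mi}, the linear part of $w_\kappa$ has Fourier transform
\[
\frac{4\kappa^2(4\kappa^2-\xi^2)}{\xi^4+16\kappa^4}\,\widehat u+\frac{4\kappa^2}{\xi^2+2\kappa^2}\,\omega\widehat v\sigma .
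\]
The two multipliers differ from $1$ and $2$, respectively, by $O(\xi^2/(\xi^2+\kappa^2))$. Together with \eqref{est2}, this gives
\begin{equation}
\norm{w_\kappa-w}_{H^{-1}}\lesssim\norm V_\kappa+\norm V_\kappa^2\lesssim_{\kappa_0}\norm V_\kappa .
\label{wk}
\end{equation}

By \eqref{g0} and \eqref{green},
\[
X_\kappa=Z_\kappa-2\kappa^2V',\qquad Z_\kappa=4\sqrt2\kappa^3\lambda\bigl(2(n^\lambda)'+h^\lambda\sigma\bigr).
\]
The field $Z_\kappa:\calB\to H^{-1}$ is smooth, bounded and Lipschitz, and it commutes with translations. So it has a smooth local flow $\Psi_t^\kappa$, which preserves $H^\infty$. The local flow of $X_\kappa$ is
\[
\Phi_t^\kappa V=(\Psi^\kappa_tV)(\cdot-2\kappa^2t).
\]
It is jointly continuous in $(t,V)\in\bbR\times H^{-1}$ on its domain.

Let $X$ be $Y$ or one of the fields $X_{\kappa'}$. For $V\in H^\infty$ we have
\begin{equation}
D\Phi_t^\kappa[X(V)]=X(\Phi_t^\kappa V).
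\label{push}
\end{equation}
Indeed, $X$ commutes with translations and, by Proposition~\ref{prp.comm}, with $Z_\kappa$. Hence $X(\Psi_t^\kappa V)$ solves the linearised equation of $\Psi_t^\kappa$, and the solution of that equation in $H^{-1}$ is unique.

\subsection{The reciprocal Green's function}
In the rest of the paper $\mu\in\{\ii\kappa_0^2,-\kappa_0^2\}$. On $\calB$ we have
\[
\norm{\gamma^\mu}_{L^\infty}\lesssim\kappa_0^{-1/2}\norm{\gamma^\mu}_{1,\kappa_0}\lesssim\delta/\kappa_0 .
\]
So $g^\mu$ is invertible, and $1/g^\mu-1/g_0^\mu$ is bounded in $H^1$. Put
\[
d(V,\wt V)=\sum_\mu\norm{1/g^\mu(V)-1/g^\mu(\wt V)}_{H^{-2}} .
\]

\begin{lemma}\label{lem.stab}
For $V,\wt V\in\calB$ and $k\geq\kappa_0$,
\[
\norm{V-\wt V}_{\kappa_0}\leq C(\norm V_k+\norm{\wt V}_k)+C_{\kappa_0}k\,d(V,\wt V)^{1/3},
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
The multipliers $m_1$ in \eqref{mr} and $m_2$ in \eqref{mi} are comparable in modulus to $\kappa^{-1}(\xi^2+\kappa^2)^{-1}$. By \eqref{est1}, the nonlinear part of $\gamma^\mu$ has Lipschitz constant $O(\delta/\kappa_0)$ from $\norm\cdot_{\kappa_0}$ to $\norm\cdot_{1,\kappa_0}$. Thus, for small $\delta$,
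\begin{equation}
\norm{V-\wt V}_{\kappa_0}\asymp\kappa_0\sum_\mu\norm{\gamma^\mu(V)-\gamma^\mu(\wt V)}_{1,\kappa_0}.
\label{bilip}
\end{equation}
We split the right side at frequency $k$.

The norm $\norm\cdot_{1,\kappa_0}$ of the part of $\gamma^\mu(V)$ with $\abs\xi>k$ is at most a constant times
\[
\sup_{\abs y\leq1/k}\norm{\gamma^\mu(\cdot+y)-\gamma^\mu}_{1,\kappa_0}
\lesssim\kappa_0^{-1}\sup_{\abs y\leq1/k}\norm{V(\cdot+y)-V}_{\kappa_0}\lesssim\kappa_0^{-1}\norm V_k .
\]
The same holds for $\wt V$. The part of the difference with $\abs\xi\leq k$ has norm
\[
\lesssim k\norm{g^\mu(V)-g^\mu(\wt V)}_{L^2}\lesssim_{\kappa_0}k\norm{1/g^\mu(V)-1/g^\mu(\wt V)}_{L^2}.
\]
Interpolation between $H^{-2}$ and $H^1$ completes the proof.
\end{proof}

\begin{lemma}\label{lem.diff}
For $V\in H^\infty\cap\calB$ and $\kappa\geq2\kappa_0$,
\[
\norm{D(1/g^\mu)[Y]}_{H^{-2}}\lesssim_{\kappa_0}1,\qquad
\norm{D(1/g^\mu)[Y-X_\kappa]}_{H^{-2}}\lesssim_{\kappa_0}\norm V_\kappa+\kappa^{-2}.
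\]
\end{lemma}
\begin{proof}
We write $g,n,h$ for $g^\mu,n^\mu,h^\mu$ and allow constants to depend on $\kappa_0$. If $Dg[X]=\{f,g\}+E$, then $D(1/g)[X]=(f/g)'-E/g^2$. Multiplication by $1/g$ is bounded on $H^{-1}$ and on $L^2$, so
\begin{equation}
\norm{D(1/g)[X]}_{H^{-2}}\lesssim\norm f_{H^{-1}}+\norm E_{L^2}.
\label{recip}
\end{equation}
With \eqref{varY} and \eqref{est1}, this proves the first bound.

For the second, let $\lambda=\ii\kappa^2$ and
\[
\rho=\frac{\lambda^2}{\lambda^2-\mu^2},\qquad N=\frac{4\sqrt2\kappa^3}{\lambda}\,n^\lambda,\qquad\eta=\frac{4\sqrt2\kappa^3}\lambda\,h^\lambda .
\]
Then $\rho=1+O(\kappa^{-4})$. By \eqref{g0} and \eqref{est1},
\[
\norm{N-2}_{H^1}+\norm\eta_{L^2}\lesssim\norm V_\kappa .
\]
Since $X_\kappa=4\sqrt2\kappa^3J_Vg^\lambda-2\kappa^2V'$, formulas \eqref{varY} and \eqref{varl} give
\[
Dg[Y-X_\kappa]=\{w-\rho w_\kappa,g\}+E,
\]
\[
E=2\kappa^2(1-\rho)g'+\mu\{2-\rho N,n\}-\mu\bigl(\rho\eta n+(2-\rho N)h\bigr)\sigma .
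\]
The functions $g',n',h$ are bounded in $L^2$, and $n$ is bounded in $L^\infty$. Hence $\norm E_{L^2}\lesssim\norm V_\kappa+\kappa^{-2}$. Now apply \eqref{wk} and \eqref{recip}.
\end{proof}

\subsection{The time of existence}
A \emph{chain} is a continuous path in $H^\infty\cap\calB$ made of finitely many integral curves of the fields $\pm Y$ and $\pm X_\kappa$, $\kappa\geq2\kappa_0$. By Proposition~\ref{prp.comm}, all points of a chain are isospectral.

\begin{lemma}\label{lem.conf}
There are an absolute constant $\delta_1>0$ and a time $T=T(\kappa_0)>0$ such that every chain of duration at most $T$ that starts in
\[
\calU=\{V:\norm V_{\kappa_0}<\delta_1\sqrt{\kappa_0}\}
\]
stays in $\frac12\calB$. If $b>0$, this holds for every $T$.
\end{lemma}
\begin{proof}
For $b>0$ use Proposition~\ref{prp.plus}. In general, let $V(s)$ be a chain starting at $V_0$. By Lemma~\ref{lem.diff}, $d(V(s),V_0)\lesssim_{\kappa_0}s$. Lemma~\ref{lem.stab} and Proposition~\ref{prp.tail} then give
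\[
\norm{V(s)}_{\kappa_0}\leq C\norm{V_0}_{\kappa_0}+C\delta\sqrt{\kappa_0}\,(\kappa_0/k)^{1/16}+C_{\kappa_0}ks^{1/3}.
\]
Choose $\delta_1$, then $k$, and then $T$ so that each term is at most $\delta\sqrt{\kappa_0}/8$.
\end{proof}

It follows that $\Phi_t^\kappa V_0$ exists for $V_0\in H^\infty\cap\calU$ and $\abs t\leq T$. By continuous dependence for the Lipschitz field $Z_\kappa$, the same is true for all $V_0\in\calU$. Likewise, a solution of \eqref{HS2} in $C(I;H^\infty)$, $0\in I\subset[-T,T]$, that starts in $\calU$ cannot leave $\calB$.

\section{Well-posedness II: the main argument}\label{sec.II}

\subsection{Comparison of the flows}
\begin{lemma}\label{lem.compare}
Let $V_0\in H^\infty\cap\calU$, $\abs t\leq T$ and $\kappa\geq2\kappa_0$. Let $V(s)$, for $s$ between $0$ and $t$, be an integral curve in $H^\infty$ with $V(0)=V_0$ of the field $X$, where $X=Y$ or $X=X_{\kappa'}$ with $\kappa'\geq\kappa$. Then, for every $k\geq\kappa_0$,
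\begin{equation}
\norm{V(t)-\Phi_t^\kappa V_0}_{\kappa_0}\leq Ce_k(V_0)+C_{\kappa_0}k\bigl(\abs t\,e_\kappa(V_0)\bigr)^{1/3}.
\label{compare}
\end{equation}
\end{lemma}
\begin{proof}
Put $Q(s)=\Phi^\kappa_{t-s}V(s)$. This is the endpoint of a chain of duration $\abs t$, so it is defined by Lemma~\ref{lem.conf} and is isospectral to $V_0$. We have $Q(0)=\Phi_t^\kappa V_0$ and $Q(t)=V(t)$. By \eqref{push},
\[
\frac{\dd Q}{\dd s}=(X-X_\kappa)(Q).
\]
Write $X-X_\kappa=(Y-X_\kappa)-(Y-X)$ and apply Lemma~\ref{lem.diff} and Proposition~\ref{prp.tail}. As $\kappa^{-2}\lesssim_{\kappa_0}e_\kappa$, we obtain
\[
d(Q(t),Q(0))\lesssim_{\kappa_0}\abs t\,e_\kappa(V_0).
\]
Now \eqref{compare} follows from Lemma~\ref{lem.stab} and Proposition~\ref{prp.tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Take $\kappa_0=\max\{1,(M/\delta_1)^2\}$, so that $\calU$ contains the ball of radius $M$ in $H^{-1}$. Let $T$ be given by Lemma~\ref{lem.conf}.

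\emph{Step 1: the limit flow.} By continuity and density, \eqref{compare} with $V(t)=\Phi_t^{\kappa'}V_0$ holds for all $V_0\in\calU$. Choose first $k$ and then $\kappa$ large. We see that
\[
S_tV_0:=\lim_{\kappa\to\infty}\Phi_t^\kappa V_0
\]
exists in $H^{-1}$, uniformly for $\abs t\leq T$ and $V_0$ in a compact subset of $\calU$. Hence $(t,V_0)\mapsto S_tV_0$ is continuous.

\emph{Step 2: smooth data.} Let $V_0\in H^\infty\cap\calU$. By Proposition~\ref{prp.high}, $\Phi_t^\kappa V_0$ is bounded in each $H^m$, uniformly in $t$ and $\kappa$. By interpolation, the convergence in Step 1 holds in $C([-T,T];H^m)$ for all $m$. Moreover, \eqref{wk} gives
\[
\norm{X_\kappa(V)-Y(V)}_{H^{-4}}=\norm{J_V(w_\kappa-w)}_{H^{-4}}\lesssim_{\kappa_0}\kappa^{-1}(1+\norm V_{H^2})^2 .
\]
Passing to the limit in the integral equation for $\Phi_t^\kappa V_0$, we find that $S_tV_0$ solves \eqref{HS2}.

\emph{Step 3: uniqueness.} By \eqref{compare} with $X=Y$, every solution in $C([-T,T];H^\infty)$ with initial value $V_0$ equals $\lim_\kappa\Phi_t^\kappa V_0$. The continuous extension in (ii) is unique because $H^\infty$ is dense in $H^{-1}$. \qed

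\subsection{Proof of Theorem~\ref{thm2}}
For $b>0$ the time $T$ in Lemma~\ref{lem.conf} is arbitrary, so $S_t$ is defined on $H^{-1}$ for all $t$. The group law holds on $H^\infty$ by uniqueness, and on $H^{-1}$ by continuity. By Proposition~\ref{prp.plus} and density,
\begin{equation}
\norm{S_tV_0}_\kappa\lesssim\norm{V_0}_\kappa,\qquad\kappa\geq\kappa_0,\quad t\in\bbR,\quad V_0\in\calU .
\label{final}
\end{equation}
We may take $\kappa_0\asymp(1+\norm{V_0}_{H^{-1}})^2$. Since $\norm V_{\kappa_0}\leq\norm V_{H^{-1}}\leq\kappa_0\norm V_{\kappa_0}$, this gives the stated bound.

For $-1<s<0$, the square of the $H^s$ norm is equivalent to $\int_{\kappa_0}^\infty\kappa^{2s+1}\norm V_\kappa^2\,\dd\kappa$. By \eqref{final}, orbits are bounded in $H^s$. If the data range over a compact subset of $H^s$, then \eqref{final} also makes the tail of this integral small, uniformly along their orbits. Continuity in $H^s$ therefore follows from continuity in $H^{-1}$. \qed

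\section{Concluding remarks: possible extensions}\label{sec.end}

\subsection{Negative coupling}
We do not know whether all solutions are global when $b<0$. By Theorem~\ref{thm1}, a smooth solution can cease to exist only if its $H^{-1}$ norm tends to infinity. The obstacle to a global bound is visible in \eqref{linear}. At $\xi=0$, the quadratic parts of both determinants are multiples of $\abs{\widehat u}^2-2\omega^2\abs{\widehat v}^2$, which is definite only for $b>0$.

\subsection{Other dispersion ratios}
The identities of Section~\ref{sec.comm} require $a=\frac12$. Our argument gives no information about other values of $a$.

\end{document}
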